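\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Transience of the simple harmonic urn: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The simple harmonic urn is a two-color generalized P\'olya urn that can be
represented as a Markov chain circling the origin of $\Z^2$. Crane, Georgiou,
Volkov, Wade and Waters proved that this chain is transient, using birth and
death processes, Eulerian numbers and renewal asymptotics. We give a short,
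self-contained proof that needs only a summation by parts and the
Cauchy--Schwarz inequality. It yields an explicit lower bound on the escape
probability. It also applies to urns with nonlinear weights, including all
positive powers.
\end{abstract}

\noindent\emph{AMS subject classifications.} Primary 60J10; secondary 60J45.

\noindent\emph{Key words and phrases.} Urn model, transience, Dirichlet form,
random path.

\section{Introduction}\label{sec:intro}

Generalized P\'olya urns are among the basic examples of random processes with
reinforcement; see \cite{Mahmoud,Pemantle} for accounts of the subject. With
two colors, such an urn is specified by a $2\times2$ integer matrix. A ball is
sampled uniformly and put back, and the row indexed by its color is added to
the vector of ball counts. Much of the classical theory concerns matrices with
a dominant positive eigenvalue, which sets the rate at which the urn grows.

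Crane, Georgiou, Volkov, Wade and Waters \cite{CGVWW} considered the matrix
\[
\begin{bmatrix}0&1\\-1&0\end{bmatrix},
\]
with the rule that the colors exchange roles whenever one of them is used up.
The eigenvalues are now $\pm i$ and the mean motion is a rotation, so they named
the model the \emph{simple harmonic urn}. A rotation preserves the distance
from the origin, and whether the urn grows is therefore decided by the
fluctuations. The main theorem of \cite{CGVWW} says that it does grow: the
chain is transient. The purpose of this note is to prove that theorem by an
elementary argument.

\section{Formulation of the model and main results}\label{sec:results}

\subsection{The simple harmonic urn}\label{sec:model}

Write $\N:=\{1,2,\ldots\}$ and $S:=\Z^2\setminus\{(0,0)\}$, and for $z=(x,y)$
put $|z|:=|x|+|y|$. The urn is the Markov chain $(X_n,Y_n)_{n\ge0}$ on $S$
with transitions
\begin{equation}\label{eq:law}
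(x,y)\longrightarrow
\begin{cases}
(x,\,y+\sgn x) & \text{with probability } |x|/(|x|+|y|),\\
(x-\sgn y,\,y) & \text{with probability } |y|/(|x|+|y|).
\end{cases}
\end{equation}
For the chain started at $(z_0,0)$, $z_0\in\N$, let
$0=\nu_0<\nu_1<\cdots$ be the times at which it lies on a coordinate axis. The
\emph{embedded process} $Z_k:=|X_{\nu_k}|+|Y_{\nu_k}|$ counts the balls at the
moments when only one color is present.

We first record some routine facts. The law \eqref{eq:law} is invariant under
quarter turns, and in the first quadrant the chain moves up or left. From
$(m,0)$, $m\in\N$, it first moves up. After that, until it meets the $y$-axis,
each step is to the left with probability at least $1/(m+1)$. So every $\nu_k$
is almost surely (a.s.) finite, and $(Z_k)$ is a Markov chain on $\N$.
Moreover, every state leads to a half-axis, every point of a half-axis leads to
every point of the next half-axis, and every state can be reached from some
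point of a half-axis. Hence both chains are irreducible.

The first sentence of the following result is Theorem 2.1 of \cite{CGVWW}. The
second is a by-product of our proof.

\begin{thm}\label{thm:main}
The chains $(X_n,Y_n)$ and $(Z_k)$ are both transient. When started at $(1,1)$,
the chain $(X_n,Y_n)$ has probability at least $1/16$ of never returning there.
\end{thm}

\subsection{The weighted urn}\label{sec:weighted}

The proof makes little use of the linear form of \eqref{eq:law}. Take any
$w\colon\N\to(0,\infty)$ and set $w(0):=0$. The \emph{weighted urn} makes the
same two moves as in \eqref{eq:law}, with probabilities proportional to
$w(|x|)$ and $w(|y|)$, respectively.

\begin{thm}\label{thm:weighted}
If $\sum_{j\ge1}1/(j\,w(j))<\infty$, then the weighted urn is transient.
\end{thm}

This condition is sharp for power weights.

\begin{corollary}\label{cor:power}
Let $\alpha\ge0$ and $w(j)=j^\alpha$ for $j\in\N$. The weighted urn is transient
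if and only if $\alpha>0$.
\end{corollary}

\subsection{Outline and related literature}

In Section~\ref{sec:energy} we prove one identity and one inequality for the
energy of a function on the lattice. In Section~\ref{sec:proof} we apply both
to a hitting probability, which proves Theorem~\ref{thm:main}. No outside result
is used, apart from basic facts about countable Markov chains.
Section~\ref{sec:other} treats the weighted urn.

There are two proofs of transience in \cite{CGVWW}, and both go through the law
of $Z_{k+1}$ given $Z_k$. A traversal of a quadrant is decoupled into a birth
process and a death process. This leads to the Eulerian numbers and to the
renewal process with uniform inter-arrival times. The shorter proof
(\cite{CGVWW}, Section 5, which rests on Sections 3 and 4) combines the Eulerian
recurrence with an exponentially accurate expansion of the renewal function to
construct a supermartingale. The other (\cite{CGVWW}, Theorem 2.4) applies
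Lamperti's criteria to $Z_k^{1/2}$, an approach developed further by Hryniv,
Menshikov and Wade \cite{HMW}. We know of no other proof. Ours requires no
formula or estimate for the law of $Z_{k+1}$. That law remains the route to the
finer results of \cite{CGVWW}, such as the scaling limit and the classification
of the noisy urn, which we do not address.

The general method that we use is well known. A chain with an invariant measure
is transient if its additive symmetrization is; see Gaudilli\`ere and Landim
\cite{GL}, Lemmas 2.5 and 5.1. A reversible chain is transient if it carries a
unit flow to infinity of finite energy (T.~Lyons \cite{Lyons}). Averaging
lattice paths that follow a ray in a random direction is a standard way to
build such a flow; see Lyons and Peres \cite{LP}, Chapter 2. Popov \cite{Popov}
recently combined symmetrization and flows in a study of Jackson networks. The
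cancellation along one-way lines that underlies Lemma~\ref{lem:identity} also
appears in the work of Bou-Rabee and Peres \cite{BP} on the randomly oriented
Manhattan lattice. Finally, the invariant measure $z\mapsto|z|$ of
\eqref{eq:law} is noted, in its continuous-time form, in \cite{CGVWW},
Section 2.5.

Our contribution is the observation that the urn stays transient when it is
symmetrized with respect to this measure, so that the rotation can be ignored.
The argument below is a direct version of the method for this one chain.

\section{The energy of a function on the lattice}\label{sec:energy}

Throughout this section $f\colon\Z^2\to\R$ has finite support. Put
\[
\partial_1f(x,y):=f(x+1,y)-f(x,y),\qquad
\partial_2f(x,y):=f(x,y+1)-f(x,y),
\]
and define the \emph{energy} of $f$ by
\[
\En(f):=\sum_{(x,y)\in\Z^2}
\Bigl(|y|\,\bigl(\partial_1f(x,y)\bigr)^2+|x|\,\bigl(\partial_2f(x,y)\bigr)^2\Bigr).
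\]
For $z\in S$ let $Pf(z):=\E[f(X_1,Y_1)\mid(X_0,Y_0)=z]$. The first lemma holds
because the weight $|y|$ and the direction $-\sgn y$ of a horizontal move are
constant along each row, and likewise for vertical moves along each column.

\begin{lemma}\label{lem:identity}
We have
$\displaystyle \En(f)=2\sum_{z\in S}|z|\,f(z)\bigl(f(z)-Pf(z)\bigr)$.
\end{lemma}

\begin{proof}
If $g\colon\Z\to\R$ has finite support and $s\in\{-1,1\}$, then
\begin{equation}\label{eq:line}
2\sum_{j\in\Z}g(j)\bigl(g(j)-g(j+s)\bigr)=\sum_{j\in\Z}\bigl(g(j+1)-g(j)\bigr)^2,
\end{equation}
since both sides equal $2\sum_jg(j)^2-2\sum_jg(j)g(j+1)$. By \eqref{eq:law},
for $z=(x,y)\in S$,
\[
|z|\bigl(f(z)-Pf(z)\bigr)
=|y|\bigl(f(x,y)-f(x-\sgn y,y)\bigr)+|x|\bigl(f(x,y)-f(x,y+\sgn x)\bigr).
\]
Multiply by $2f(z)$ and sum over $z$. Now apply \eqref{eq:line} to the first
term along each row $y\ne0$, and to the second term along each column $x\ne0$.
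\end{proof}

The second lemma says that $f$ cannot fall from $1$ at $(1,1)$ to $0$ at
infinity without spending a fixed amount of energy.

\begin{lemma}\label{lem:inequality}
We have $f(1,1)^2\le4\,\En(f)$.
\end{lemma}

\begin{proof}
Let $U$ be uniform on $(0,1)$ and set
\[
\gamma_n:=\bigl(\lceil nU\rceil,\;n+1-\lceil nU\rceil\bigr)\qquad(n\in\N).
\]
This path starts at $(1,1)$, and each of its steps goes one unit right or one
unit up. Since $\lceil nU\rceil$ is uniform on $\{1,\ldots,n\}$, the path visits
a given $(x,y)\in\N^2$ with probability $1/(x+y-1)$. In particular, it makes the
step from $(x,y)$ to $(x+1,y)$ with probability at most $1/(x+y)$, the chance of
visiting $(x+1,y)$. The same bound holds for the step to $(x,y+1)$. As
$f(\gamma_n)=0$ for all large $n$,
\[
|f(1,1)|\le\E\sum_{n\ge1}|f(\gamma_{n+1})-f(\gamma_n)|
\le\sum_{x,y\ge1}\frac{|\partial_1f(x,y)|+|\partial_2f(x,y)|}{x+y}.
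\]
The Cauchy--Schwarz inequality and the bound $\sum_{y\ge1}(x+y)^{-2}\le1/x$ give
\begin{equation}\label{eq:cs}
f(1,1)^2\le\En(f)\sum_{x,y\ge1}\Bigl(\frac1y+\frac1x\Bigr)\frac1{(x+y)^2}
\le2\,\En(f)\sum_{x\ge1}\frac1{x^2}\le4\,\En(f),
\end{equation}
as claimed.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $o:=(1,1)$, fix an integer $N\ge3$, and let $B_N:=\{z:|z|\ge N\}$. For
$z\in S$ let $f_N(z)$ be the probability that the chain started at $z$ visits
$o$ before it visits $B_N$, where visits at time $0$ count. Put $f_N(0,0):=0$.
Then $f_N(o)=1$ and $f_N=0$ on $B_N$. By the Markov property, $f_N=Pf_N$ at all
other points of $S$, and $r_N:=Pf_N(o)$ is the probability that the chain
started at $o$ returns to $o$ before it visits $B_N$.

So only $z=o$ contributes to the sum in Lemma~\ref{lem:identity}, and
$\En(f_N)=4(1-r_N)$. By Lemma~\ref{lem:inequality},
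\[
1=f_N(o)^2\le4\,\En(f_N)=16\,(1-r_N).
\]
As $N\to\infty$, $r_N$ increases to the probability of ever returning to $o$,
which is therefore at most $15/16$. By irreducibility, $(X_n,Y_n)$ is transient.
From any starting point it thus visits each finite set only finitely often, so
$|X_n|+|Y_n|\to\infty$ a.s. Passing to the subsequence $(\nu_k)$ gives
$Z_k\to\infty$ a.s.
\end{proof}

\begin{remark}
The \emph{leaky} urn, which loses a ball at each exchange of colors, a.s.\
shrinks to a single ball (\cite{CGVWW}, Theorem 2.3). The step that fails for
that chain is Lemma~\ref{lem:identity}. The leaky urn leaves an axis diagonally,
so its moves do not split into whole rows and columns.
\end{remark}

\section{Proofs of Theorem \ref{thm:weighted} and Corollary \ref{cor:power}}
\label{sec:other}

\begin{proof}[Proof of Theorem \ref{thm:weighted}]
The weighted urn has the same possible moves as \eqref{eq:law}, so it is
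irreducible. Let $K:=\sum_{j\ge1}1/(j\,w(j))$, and define $\En_w$ as $\En$ but
with the coefficients $w(|y|)$, $w(|x|)$ in place of $|y|$, $|x|$. These are
still constant along rows and columns, respectively. So the proof of
Lemma~\ref{lem:identity} gives, for finitely supported $f$,
\[
\En_w(f)=2\sum_{z=(x,y)\in S}\bigl(w(|x|)+w(|y|)\bigr)f(z)\bigl(f(z)-Pf(z)\bigr),
\]
where $P$ now refers to the weighted urn. In Lemma~\ref{lem:inequality} only
\eqref{eq:cs} changes. It becomes
\[
f(1,1)^2\le\En_w(f)\sum_{x,y\ge1}\Bigl(\frac1{w(y)}+\frac1{w(x)}\Bigr)
\frac1{(x+y)^2}\le2K\,\En_w(f).
\]
Defining $f_N$ and $r_N$ for the weighted urn as in Section~\ref{sec:proof}, we
get $\En_w(f_N)=4w(1)(1-r_N)$. Hence $1-r_N\ge1/(8Kw(1))$ for every $N$, and the
chain is transient.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:power}]
Theorem~\ref{thm:weighted} covers $\alpha>0$. For $\alpha=0$ the embedded
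process turns out to be the branching process with immigration discussed in
\cite{CGVWW}, Section 10.3, and we recall why it is recurrent.

In the first quadrant the chain makes one forced step off the axis. It then
makes a geometric number of upward steps in each column, with generating
function $g(s)=1/(2-s)$. So $Z_{k+1}-1$ is a sum of $Z_k$ independent such
variables. Take $Z_0=1$ and $\phi_k(s):=\E[s^{Z_k-1}]$. Then $\phi_0=1$ and
$\phi_{k+1}(s)=g(s)\,\phi_k(g(s))$, so $\phi_k(s)=1/(k+1-ks)$ by induction. Thus
$\P(Z_k=1)=1/(k+1)$, which is not summable, and a.s.\ $Z_k=1$ for infinitely
many $k$. The weighted urn therefore visits the finite set $\{z:|z|=1\}$
infinitely often, and is recurrent.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BP}
\textsc{Bou-Rabee, A.} and \textsc{Peres, Y.} (2026).
The randomly oriented Manhattan lattice in 2D is transient.
Preprint, arXiv:2609.07621.

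\bibitem{CGVWW}
\textsc{Crane, E.}, \textsc{Georgiou, N.}, \textsc{Volkov, S.},
\textsc{Wade, A. R.} and \textsc{Waters, R. J.} (2011).
The simple harmonic urn. \emph{Ann. Probab.} \textbf{39} 2119--2177.

\bibitem{GL}
\textsc{Gaudilli\`ere, A.} and \textsc{Landim, C.} (2014).
A Dirichlet principle for non reversible Markov chains and some recurrence
theorems. \emph{Probab. Theory Related Fields} \textbf{158} 55--89.

\bibitem{HMW}
\textsc{Hryniv, O.}, \textsc{Menshikov, M. V.} and \textsc{Wade, A. R.} (2013).
Excursions and path functionals for stochastic processes with asymptotically
zero drifts. \emph{Stochastic Process. Appl.} \textbf{123} 1891--1921.

\bibitem{LP}
\textsc{Lyons, R.} and \textsc{Peres, Y.} (2016).
\emph{Probability on Trees and Networks}. Cambridge Univ. Press, New York.

\bibitem{Lyons}
\textsc{Lyons, T.} (1983).
A simple criterion for transience of a reversible Markov chain.
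\emph{Ann. Probab.} \textbf{11} 393--402.

\bibitem{Mahmoud}
\textsc{Mahmoud, H. M.} (2009).
\emph{P\'olya Urn Models}. CRC Press, Boca Raton, FL.

\bibitem{Pemantle}
\textsc{Pemantle, R.} (2007).
A survey of random processes with reinforcement.
\emph{Probab. Surv.} \textbf{4} 1--79.

\bibitem{Popov}
\textsc{Popov, S.} (2026).
Recurrence and transience of open Jackson networks with balanced nodes.
Preprint, arXiv:2609.31183.

\end{thebibliography}

\end{document}
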